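\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\Omega}
\newcommand{\f}{\varphi}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\CAP}{\mathrm{Cap}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ov}{\overline}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\begin{document}

\title{Weighted energy and global subextension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
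We show that finite weighted energy, known to be sufficient for subextension
with logarithmic growth, is also necessary for all plurisubharmonic functions
which are constant on the leaves of one explicit holomorphic foliation. This
gives the sharp form of the theorem of El Mir, Alexander and Taylor in
$\C^n$, $n\ge2$: the function $h\circ u$ has such a subextension for every
negative plurisubharmonic $u$ if and only if
$\int^{\infty}|h(-t)|^nt^{-2}dt<\infty$. The leaves also satisfy a
Bernstein--Walsh inequality of optimal order in every degree.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$ and $\W$ is a bounded hyperconvex domain of $\C^n$. We
write $PSH^-(\W)$ for the negative plurisubharmonic (psh) functions on $\W$,
the constant $-\infty$ being excluded. The operator $d^c$ is normalized by
$(dd^c\log|z|)^n=\delta_0$. For $\gamma>0$, the Lelong class $\mL_\gamma$
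consists of the psh functions $v$ on $\C^n$ with $v\le\gamma\log^+|z|+O(1)$. A
\emph{global subextension} of a function $u$ from an open set $D$ is a
function $v$ which lies in some $\mL_\gamma$ and satisfies $v\le u$ on $D$.

A psh function on $\W$ need not have a global subextension, even from
$D\Subset\W$. H.~El Mir \cite{El} discovered that it acquires one when its
singularities are attenuated. H.~Alexander and B.A.~Taylor \cite{AT} showed
that $h\circ u$ has a global subextension for every $u\in PSH^-(\W)$ if
$h:\R^-\to\R^-$ is convex, increasing and
$\int^\infty|h(-t)|\,t^{-1-1/n}dt<\infty$. U.~Cegrell, S.~Ko{\l}odziej and
A.~Zeriahi \cite{CKZ} then tied the question to the complex Monge--Amp\`ere
operator: every function of Cegrell's class $\mE(\W)$, the domain of
definition of $(dd^c\cdot)^n$, has a global subextension from each
$D\Subset\W$. In his study of weighted energy classes, S.~Benelkourchi
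\cite{Be} proved that $\mE(\W)$ contains the class $\mP_n(\W)$ of all
$u\in PSH^-(\W)$ such that
\begin{equation}\label{Pn}
\int_0^\infty s^{n-1}\CAP_\W(\{u<-s\}\cap K)\,ds<\infty
\quad\text{for all compact }K\subset\W .
\end{equation}

These conditions are all sufficient ones. A converse requires singularities
which no entire function can follow at a cost below their Monge--Amp\`ere
mass. Algebraic examples such as $\log|z_1|$, which is not in $\mE(\W)$ but
lies in $\mL_1$, show that this is a matter of transcendence. We obtain a
converse from Fuchsian uniformization.

Let $\D_t$ be the disc $\{|\zeta|<t\}$, let $\D=\D_1$, and put $m=n-1$. Fix a
group $\Gamma$ of automorphisms of $\D$ acting freely and discontinuously
with compact quotient, and a non constant $\Gamma$-invariant meromorphic
function $g$ on $\D$. After conjugating $\Gamma$ and adding a constant to $g$,
we may assume that $g(0)=0$ and $g'(0)\ne0$. Let $\tau$ be the local inverse
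of $g$ at $0$, and set
$$
\ell(z)=z_n-\tau(z_1)-\dots-\tau(z_m).
$$
Take any $r\in(0,1/4]$ such that $g$ is holomorphic and injective near
$\ov\D_{2r}$. For $x\in\D^m$ and $\zeta\in\C$ put
$$
S(x)=x_1+\dots+x_m,\qquad
\Phi(x,\zeta)=\big(g(x_1),\dots,g(x_m),\,\zeta+S(x)\big).
$$
Then $\W_0=\Phi(\D_{2r}^m\times\D)$ is a bounded hyperconvex neighbourhood of
the origin, and $H_\zeta=\Phi(\ov\D_r^m\times\{\zeta\})$ is a compact piece of
the leaf $\{\ell=\zeta\}$. We denote by $\cp$ the capacity of plane sets
relative to $\D_2$, and by $\mL^0$ the set of psh functions on $\C^n$ with
$\sup\big(v-\frac12\log(1+|z|^2)\big)=0$.

Our main estimate, proved in section 4, says that the supremum along the
leaves of an arbitrary function of logarithmic growth has finite weighted
energy.

\begin{thmA}
For $v\in\mL^0$ let $v^\flat(\zeta)=\max_{H_\zeta}v$. There is a constant
$C$, independent of $v$, such that
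$$
\int_0^\infty s^{n-1}\,\cp\big(\{v^\flat<-s\}\cap\D\big)\,ds\le C .
$$
\end{thmA}

In section 5 we deduce that, for functions which are constant on the leaves,
weighted energy is the exact obstruction to subextension.

\begin{thmB}
Let $\f$ be a negative subharmonic function on $\D$ and let $u=\f\circ\ell$.
The following are equivalent:
\begin{enumerate}
\item $\int_K(-\f)^{n-1}dd^c\f<\infty$ for every compact $K\subset\D$;
\item $u\in\mP_n(\W_0)$;
\item $u\in\mE(\W_0)$;
\item $u$ has a global subextension in $\mL_\gamma$ from $D$, for all
$D\Subset\W_0$ and all $\gamma>0$;
\item $u$ has a global subextension from every $D\Subset\W_0$.
\end{enumerate}
\end{thmB}

In particular the rate \eqref{Pn} cannot be relaxed (Corollary \ref{rate}).
We also obtain the sharp form of El Mir's theorem. No convexity is needed,
and a single function tests all $h$.

\begin{thmC}
Let $h:\R^-\to\R^-$ be continuous and increasing. The following are
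equivalent:
\begin{enumerate}
\item $\displaystyle\int_1^\infty\frac{|h(-t)|^n}{t^2}\,dt<\infty$;
\item for all $\W$, $u\in PSH^-(\W)$, $D\Subset\W$ and $\gamma>0$, there is
$v\in\mL_\gamma$ with $v\le h\circ u$ on $D$;
\item $h(\log|\ell|)$ has a global subextension from some neighbourhood of
$0$.
\end{enumerate}
\end{thmC}

Thus El Mir's theorem fails at the endpoint $h(-t)=-t^{1/n}$. If
$h(-t)=-t^{1/n}(\log t)^{-a}$ for large $t$, it holds exactly when $a>1/n$,
while the condition of \cite{AT} asks for $a>1$. For convex $h$, the
implication (1)$\Rightarrow$(2) is essentially known: one combines \cite{CKZ}
with \cite[Corollary 3.5]{Be} or with \cite{Bl2}. What is new in Theorems B
and C is the necessity of the integral conditions.

Section 6 gives an application to polynomials. Here $\B$ is the unit ball,
$\|\cdot\|_E$ is the supremum norm on $E$, and
$H_K=\bigcup_{\zeta\in K}H_\zeta$.

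\begin{thmD}
There is a constant $C$ such that every polynomial $P$ on $\C^n$ of degree at
most $d$, $d\ge1$, satisfies
$$
\|P\|_\B\le e^{Cd\,\cp(K)^{-1/n}}\|P\|_{H_K}
\qquad\text{and}\qquad
\|P\|_\B\le e^{Cd^{n/(n-1)}}\|P\|_{H_\zeta}
$$
for all non polar compact sets $K\subset\D$ and all $|\zeta|\le1/2$. The order
$d^{n/(n-1)}$ is optimal.
\end{thmD}

The closest earlier result we know is due to D.~Coman and E.~Poletsky
\cite{CP}, who found the order $d^2\log d$ for the curve $w=e^z$ in $\C^2$.

The proof of Theorem A goes as follows. If $v\le-s$ on $H_K$, then $v$ stays
below a large negative constant along about $s^{n-1}$ branches of the analytic
continuation of $H_K$. These branches cut a vertical line in translates of one
plane set, whose capacity is about $s\,\cp(K)$. On an average vertical line
the capacities of the translates add up, over all branches and all scales $s$
at once. Multiplying zeros by the monodromy of a function is a classical
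device of transcendence theory. Bounding a capacity from below by averaging
an energy over a parameter is Kaufman's method \cite{Ka}.

Two questions are left open. We do not characterize the arbitrary psh
functions having a global subextension, and our necessary conditions do not
apply to subextensions of unrestricted growth.

\section{The class $\mF(\W)$ and global subextension}

The Bedford--Taylor capacity \cite{BT} of a Borel set $E\subset\W$ is
$$
\CAP_\W(E)=\sup\Big\{\int_E(dd^cw)^n:\ w\text{ psh on }\W,\ -1\le w\le0\Big\}.
$$
In one variable, $\cp=\CAP_{\D_2}$ is the Green capacity, and
$\cp(\D_t)=1/\log(2/t)$. The relative extremal function $u_K$ of a compact set
$K$ is the supremum of the non positive psh functions which are $\le-1$ on
$K$.

Following \cite{Ce1,Ce2}, $\mE_0(\W)$ is the set of bounded psh functions with
zero boundary values and finite Monge--Amp\`ere mass, and $\mF(\W)$ is the set
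of decreasing limits of sequences in $\mE_0(\W)$ with bounded masses. A
function $u\in PSH^-(\W)$ lies in $\mE(\W)$ if and only if it agrees on each
$D\Subset\W$ with an element of $\mF(\W)$.

We use the following known results.

\begin{itemize}
\item[(F1)] \cite[Section 5]{CKZ} If $w\in\mF(\W)$ and
$\int_\W(dd^cw)^n\le\gamma^n$, then there is $v\in\mL_\gamma$ with $v\le w$
on $\W$.
\item[(F2)] \cite[Lemmas 2.1 and 3.3]{Be} In any dimension, including $1$,
every $w\in\mF(\W)$ satisfies, for $s>0$,
$$
s^n\CAP_\W(w<-2s)\le\int_{\{w<-s\}}(dd^cw)^n\le s^n\CAP_\W(w<-s).
$$
Moreover $\int_E(dd^cw)^n\le s^n\CAP_\W(E)$ if $w\ge-s$ on the Borel set $E$.
\item[(F3)] \cite{EP,Bl1} Let $K_j$ be compact in a bounded hyperconvex domain
$\W_j$, $j=1,2$. Relative to $\W_1\times\W_2$ we have
$u_{K_1\times K_2}=\max(u_{K_1},u_{K_2})$, and the capacity of $K_1\times K_2$
is $\CAP_{\W_1}(K_1)\,\CAP_{\W_2}(K_2)$.
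\end{itemize}

The next proposition comes from applying the dyadic argument of
\cite[Theorem 3.4]{Be} to an envelope.

\begin{pro}\label{suff}
Let $D\Subset\W$ be open and let $F:D\to[0,+\infty]$ be lower semicontinuous,
with
$$
M:=\int_0^\infty s^{n-1}\CAP_\W(F>s)\,ds<\infty .
$$
Then for every $\gamma>0$ there is $v\in\mL_\gamma$ such that $v\le-F$ on $D$.
\end{pro}

\begin{proof}
We first find $w\in\mF(\W)$ with $w\le-F$ on $D$ and mass at most $C_nM$. We
may assume $F\not\equiv0$. Extend $F$ by zero, and choose continuous functions
$F_j\ge0$, not identically zero, which have compact support in $D$ and
increase to $F$. Let $w_j$ be the largest psh function on $\W$ below $-F_j$.
It is negative, and it dominates a multiple of any given non zero element of
$\mE_0(\W)$, so $w_j\in\mE_0(\W)$.

By balayage \cite{BT}, $(dd^cw_j)^n$ is carried by $\{w_j=-F_j\}$. This set is
the union over $k\in\mathbb Z$ of the sets
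$$
E_k=\{w_j=-F_j\}\cap\{2^{k-1}<F_j\le2^k\}.
$$
The last part of (F2) gives
$$
\int_\W(dd^cw_j)^n\le\sum_k2^{kn}\CAP_\W(F>2^{k-1})\le C_nM .
$$
By the first inequality of (F2), the decreasing limit $w$ of the $w_j$ is not
identically $-\infty$. It has the required properties.

Now apply this to $(F-s_0)^+$. The corresponding integral is at most
$\int_{s_0}^\infty s^{n-1}\CAP_\W(F>s)\,ds$, so for large $s_0$ the mass of
$w$ is at most $\gamma^n$. If $v$ is given by (F1), then $v-s_0\le-F$ on $D$.
\end{proof}

We also need a local version, in one variable, of the description of energy
classes by capacity given in \cite{BGZ,Be}.

\begin{lem}\label{local}
Let $\f$ be a negative subharmonic function on $\D$. The integral
$\int_K(-\f)^{n-1}dd^c\f$ is finite for all compact $K\subset\D$ if and only
if $\int_0^\infty s^{n-1}\cp(\{\f<-s\}\cap K)\,ds$ is finite for all compact
$K\subset\D$.
\end{lem}

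\begin{proof}
Let $K\subset K'\subset K''$ be closed discs in $\D$, centred at $0$, with
distinct radii. Let $\mu$ be the restriction of $dd^c\f$ to $K'$, and let
$\psi\in\mF(\D_2)$ be its negative Green potential. Integrating (F2) against
$s^{n-2}ds$, we see that
\begin{equation}\label{glob}
\int(-\psi)^{n-1}d\mu<\infty\iff\int_0^\infty s^{n-1}\cp(\psi<-s)\,ds<\infty .
\end{equation}
By the Riesz decomposition, $\f$ is the sum of $\psi$ and a subharmonic
function which is harmonic in the interior of $K'$. So for some constant $C$,
$$
\f\ge\psi-C\text{ on }K,\qquad\psi\ge\f-C\text{ on }K'',\qquad
\psi\ge-C\text{ outside }K''.
$$
Hence each of the two conditions on $\f$, taken on $K''$, implies the
corresponding condition in \eqref{glob}. In turn, each condition in
\eqref{glob} implies the corresponding condition on $\f$, taken on $K$.
\end{proof}

\section{Orbits of the group $\Gamma$}

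In this section and the next, $c,C,C_1,\dots$ are positive constants which
depend only on $n,\Gamma,g$ and $r$.

Every $\alpha\in\Gamma$ can be written
\begin{equation}\label{moeb}
\alpha(x)=p+\frac{\lambda x}{1+qx},\qquad
p=\alpha(0),\quad|\lambda|=1-|p|^2,\quad q=-\ov{\alpha^{-1}(0)},
\end{equation}
and $|q|=|p|$. From $1-|\alpha(x)|^2=(1-|p|^2)(1-|x|^2)/|1+qx|^2$ we get
\begin{equation}\label{dist}
\tfrac13(1-|p|^2)\le1-|\alpha(x)|^2\le3(1-|p|^2)
\qquad\text{for }|x|\le\tfrac12 .
\end{equation}
The action is free and discontinuous, so the points $\alpha(0)$ are distinct
and their mutual pseudo-hyperbolic distances are bounded below. Therefore
\begin{equation}\label{sep}
|\alpha(0)-\beta(0)|\ge c\,(1-|\alpha(0)|^2)\qquad\text{for }\alpha\ne\beta .
\end{equation}
Given $Q\ge4$, we consider the pairwise disjoint sets
$$
\Gamma_k=\{\alpha\in\Gamma:\ Q^{-k-1}<1-|\alpha(0)|^2\le Q^{-k}\},\qquad k\ge1 .
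$$

\begin{lem}\label{count}
One can fix $Q$, depending only on $\Gamma$, so that for all $k\ge1$:
\begin{enumerate}
\item $\#\Gamma_k\ge cQ^k$;
\item $\#\{\alpha\in\Gamma_k:|\alpha(0)-b|\le t\}\le CtQ^k$ for all $b\in\C$
and $t\ge Q^{-k}$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\D/\Gamma$ is compact, every $w\in\D$ lies at bounded hyperbolic distance
from a point $p$ of the orbit of $0$. So there is $B>1$ such that
$$
B^{-1}\le\frac{1-|p|^2}{1-|w|^2}\le B,\qquad|p-w|\le B(1-|w|^2).
$$
Take $Q>\max(4,B^2)$. Then the circle $\{1-|w|^2=Q^{-k-1/2}\}$ is covered by
the discs of radius $BQ^{-k}$ centred at the points $\alpha(0)$,
$\alpha\in\Gamma_k$. This gives (1).

By \eqref{sep}, the discs of radius $cQ^{-k}$ centred at these points are
disjoint if $c\le1$ is small. Those counted in (2) lie in the set
$$
\{w:\ |w-b|\le2t,\ \big||w|-1\big|\le2Q^{-k}\},
$$
whose area is at most $CtQ^{-k}$. This gives (2).
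\end{proof}

From now on $dx$ denotes Lebesgue measure on $\D_r$ or on $\D_r^m$, normalized
to have total mass one. The next lemma shows that two elements of $\Gamma$
never differ by a nearly constant function.

\begin{lem}\label{trans}
If $\alpha\in\Gamma_k$, $\beta\in\Gamma\setminus\{\alpha\}$ and $b\in\C$, then
$$
\int_{\D_r}\log\frac1{|\alpha(x)-\beta(x)-b|}\,dx\le Ck .
$$
\end{lem}

\begin{proof}
Let $(p,\lambda,q)$ and $(\tilde p,\tilde\lambda,\tilde q)$ be the parameters
\eqref{moeb} of $\alpha$ and $\beta$, and let $f=\alpha-\beta-b$. The
coefficients of $x$ and $x^2$ in the Taylor series of $f$ are
$f_1=\lambda-\tilde\lambda$ and $f_2=\tilde\lambda\tilde q-\lambda q$. Hence
$\lambda(q-\tilde q)=-f_2-\tilde qf_1$. By Cauchy's inequalities, and by
\eqref{sep} applied to $\alpha^{-1}$ and $\beta^{-1}$,
$$
\sup_{\D_r}|f|\ge\frac{r^2}2|\lambda|\,|q-\tilde q|
\ge c(1-|p|^2)^2\ge cQ^{-2k-2}.
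$$

The function $P=(1+qx)(1+\tilde qx)f$ is a polynomial of degree at most $2$,
and $\frac14|f|\le|P|\le\frac94|f|$ on $\D_r$. For every $a\in\C$ we have
$\int_{\D_r}\log|x-a|\,dx\ge\log(|a|+r)-C$. Factoring $P$, we obtain
$\int_{\D_r}\log|P|\,dx\ge\log\sup_{\D_r}|P|-C$, and the lemma follows.
\end{proof}

For $\ba=(\alpha_1,\dots,\alpha_m)\in\Gamma^m$ write
$\ba x=(\alpha_1(x_1),\dots,\alpha_m(x_m))$. Let $N_k=(\#\Gamma_k)^m$ be the
number of elements of $\Gamma_k^m$.

\begin{pro}\label{cross}
For all $k\ge1$, $\bb\in\Gamma^m$ and $a\in\C$,
$$
\frac1{N_k}\sum_{\ba\in\Gamma_k^m\setminus\{\bb\}}\
\int_{\D_r^m}\log\frac1{|S(\ba x)-S(\bb x)-a|}\,dx\le C_1 .
$$
\end{pro}

\begin{proof}
Denote the integral by $J(\ba)$. We integrate first in a variable $x_i$ for
which the $i$-th components of $\ba$ and $\bb$ differ. Lemma \ref{trans} then
gives $J(\ba)\le Ck$. The sub-mean value inequality gives
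$$
J(\ba)\le-\log|S(\ba0)-S(\bb0)-a|=-\log|\alpha_1(0)-b|,
$$
where $b$ does not depend on $\alpha_1$.

Fix $\alpha_2,\dots,\alpha_m$ and sum over $\alpha_1$. We use the first bound
when $|\alpha_1(0)-b|\le Q^{-k}$, and the second one otherwise. By Lemma
\ref{count}, the sum is at most
$$
Ck+\int_{Q^{-k}}^1\#\{\alpha_1\in\Gamma_k:|\alpha_1(0)-b|\le t\}\,\frac{dt}t
\le C(k+Q^k)\le C_1\,\#\Gamma_k .
$$
It remains to sum over $\alpha_2,\dots,\alpha_m$.
\end{proof}

\section{Capacity of sublevel sets along the leaves}

Fix $v\in\mL^0$. The function $v^\flat$ is upper semicontinuous and is a
supremum of subharmonic functions, so it is subharmonic. We put
$$
G_s=\{v^\flat<-s\}\cap\D,\qquad
v_x(w)=v(g(x_1),\dots,g(x_m),w)\quad(x\in\D_r^m,\ w\in\C).
$$
The family $\mL^0$ is bounded in $L^1_{loc}(\C^n)$, by the compactness of
normalized quasi-psh functions on $\mathbb P^n$ (see \cite{GZ}). Let $dA$ be
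the normalized area measure of $\D$. A change of variables gives
\begin{equation}\label{L1}
\int_\D v^\flat\,dA\ge-C_2,\qquad
\int_{\D_r^m}\int_\D v_x\,dA\,dx\ge-C_2 .
\end{equation}

Let $K\subset\D$ be a non empty finite union of closed discs. Its extremal
function relative to $\D_2$ is continuous, and is harmonic outside $K$. It is
given by
\begin{equation}\label{green}
u_K(\zeta)=-\int\mathcal G(\zeta,\xi)\,dd^cu_K(\xi),\qquad
\mathcal G(\zeta,\xi)=\log\frac{|4-\bar\xi\zeta|}{2|\zeta-\xi|},
\end{equation}
where $dd^cu_K$ has mass $\cp(K)$. The capacity of an open subset of $\D$ is
the supremum of $\cp(K)$ over such sets $K$ contained in it.

If $K\subset G_s$, then $v^\flat-C\le su_K$ on $\D_2$. Since
$\mathcal G\ge\log(5/4)$ on $\D\times\D$, integration over $\D$ and \eqref{L1}
give the weak estimate
\begin{equation}\label{weak}
\cp(G_s)\le C_3/s .
\end{equation}
To improve it we follow $v$ along the continuation of the leaves. Set
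$$
\theta_k=\frac{Q^{-k-1}}{12\log(1/r)}<1,\qquad k\ge1 .
$$

\begin{lem}\label{spread}
Let $K\subset G_s$ be a finite union of closed discs. If $x\in\D_r^m$,
$\ba\in\Gamma_k^m$ and $u_K(\zeta)\le-\theta_k$, then
$$
v_x\big(\zeta+S(\ba x)\big)\le-s\theta_k+C_4 .
$$
\end{lem}

\begin{proof}
Put $\rho(w)=\frac12\log(1+|w|^2)$ for $w\in\C$, and
$\eta(y)=-\log(1-|y|^2)$ for $y\in\D$. The function
$(1-|y|^2)|g'(y)|/(1+|g(y)|^2)$ is continuous and $\Gamma$-invariant, hence
bounded. So there is $A>0$ such that $A\eta-\rho\circ g$ is subharmonic outside
the poles of $g$. It follows that
$$
W(y,\zeta)=v(\Phi(y,\zeta))+\sum_{i=1}^m\big(A\eta(y_i)-\rho(g(y_i))\big)
$$
is psh on the part of $\D^m\times\D_2$ where no $y_i$ is a pole of $g$. Since
$v(z)\le\sum_{i=1}^n\rho(z_i)$ and $|\zeta+S(y)|\le n+1$, we have
$$
W(y,\zeta)\le\log(n+2)+A\sum_{i=1}^m\eta(y_i).
$$
Thus $W$ extends as a psh function to $\D^m\times\D_2$, with the same bound.

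Define $R\in(r,1)$ by $1-R^2=Q^{-k-1}/6$. The function
$$
W'=W-\log(n+2)-Am\,\eta(R)
$$
is non positive on $\D_R^m\times\D_2$, and it is at most $-s$ on
$\ov\D_r^m\times K$. By (F3),
\begin{equation}\label{two}
W'(y,\zeta)\le s\max\Big(u_K(\zeta),\ \max_i\frac{\log(|y_i|/R)}{\log(R/r)}\Big)
\qquad\text{on }\D_R^m\times\D_2 .
\end{equation}

Now take $y=\ba x$. By \eqref{dist}, $Q^{-k-1}/3\le1-|y_i|^2\le3Q^{-k}$ for
each $i$. Therefore
$$
\log\frac R{|y_i|}\ge\frac{R^2-|y_i|^2}2\ge\frac{Q^{-k-1}}{12},
\qquad\eta(R)-\eta(y_i)\le\log(18Q).
$$
The first inequality and \eqref{two} give $W'(y,\zeta)\le-s\theta_k$. Finally
$g(y_i)=g(x_i)$. So $v(\Phi(y,\zeta))=v_x(\zeta+S(\ba x))$, and
$\rho(g(y_i))\le\sup_{\D_r}\rho\circ g$. The lemma follows with
$$
C_4=\log(n+2)+Am\log(18Q)+m\sup_{\D_r}\rho\circ g.\qedhere
$$
\end{proof}

The set $\{u_K\le-\theta_k\}$ is much larger than $K$. We measure this with the
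logarithmic energy
$I(\nu)=\iint\log\frac1{|\zeta-\xi|}\,d\nu(\zeta)\,d\nu(\xi)$.

\begin{lem}\label{meas}
Let $K\subset\D$ be a non empty finite union of closed discs, let
$\kappa=\cp(K)$, and suppose that $2\kappa\le\theta<1$. Then the compact set
$\{u_K\le-\theta\}$ lies in $\D_{3/2}$, and it supports a probability measure
$\nu$ with $I(\nu)\le1+\theta/\kappa$.
\end{lem}

\begin{proof}
For $|\xi|\le1$ and $3/2\le|\zeta|<2$ we have
$\mathcal G(\zeta,\xi)\le\log6<2$. By \eqref{green},
$u_K(\zeta)>-2\kappa\ge-\theta$ for such $\zeta$. This proves the inclusion.

Let $\nu=\kappa^{-1}dd^c\max(u_K,-\theta)$. It is supported in
$\{u_K\le-\theta\}$. It has mass one, because $\max(u_K,-\theta)=u_K$ near
$\partial\D_2$. Its potential $\int\mathcal G(\cdot,\xi)\,d\nu(\xi)$ is at most
$\theta/\kappa$. We conclude by noting that
$-\log|\zeta-\xi|\le\mathcal G(\zeta,\xi)+1$ on $\D_{3/2}\times\D_{3/2}$.
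\end{proof}

\begin{proof}[Proof of Theorem A]
Put
$$
L=C_1+C_2+2C_3+C_4+\log(n+2)+2,\qquad s_k=L/\theta_k .
$$
Let $\mathcal K$ be a non empty finite set of integers $k\ge1$ such that
$G_{s_k}\ne\emptyset$. (If there is no such $k$, then \eqref{sum} below is
trivial.) For $k\in\mathcal K$ choose a finite union of closed discs
$K_k\subset G_{s_k}$ with
$$
\kappa_k:=\cp(K_k)\ge\tfrac12\cp(G_{s_k}).
$$
By \eqref{weak}, $2\kappa_k\le2C_3\theta_k/L\le\theta_k$. So Lemma \ref{meas}
gives a probability measure $\nu_k$ on $\{u_{K_k}\le-\theta_k\}$ with
$I(\nu_k)\le1+\theta_k/\kappa_k$. We are going to prove that
$$
\Sigma:=\sum_{k\in\mathcal K}\frac{N_k\kappa_k}{\theta_k}\le1 .
$$

Let $\varepsilon_k=N_k\kappa_k/(\theta_k\Sigma)$, so that
$\sum\varepsilon_k=1$. For $x\in\D_r^m$ consider the probability measure
$$
\mu_x=\sum_{k\in\mathcal K}\frac{\varepsilon_k}{N_k}
\sum_{\ba\in\Gamma_k^m}\nu_{k,\ba,x},
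$$
where $\nu_{k,\ba,x}$ is the image of $\nu_k$ under the translation
$\zeta\mapsto\zeta+S(\ba x)$.

We first bound the mean energy of $\mu_x$. In the expansion of $I(\mu_x)$,
the diagonal terms contribute
$$
\sum_k\frac{\varepsilon_k^2}{N_k}I(\nu_k)
\le1+\sum_k\frac{\varepsilon_k^2\theta_k}{N_k\kappa_k}=1+\frac1\Sigma .
$$
The sets $\Gamma_k^m$ are disjoint, so the remaining terms add up to
$$
\sum_{k,j}\frac{\varepsilon_k\varepsilon_j}{N_j}\sum_{\bb\in\Gamma_j^m}
\iint\frac1{N_k}\sum_{\ba\in\Gamma_k^m\setminus\{\bb\}}
\log\frac1{|S(\ba x)-S(\bb x)+\zeta-\xi|}\,d\nu_k(\zeta)\,d\nu_j(\xi).
$$
The integrand is bounded below. We may therefore integrate in $x$ first and
apply Proposition \ref{cross} with $a=\xi-\zeta$. This gives
\begin{equation}\label{mean}
\int_{\D_r^m}I(\mu_x)\,dx\le C_1+1+\frac1\Sigma .
\end{equation}

Next we bound $v_x$ in terms of this energy. Let $x$ be such that
$I(\mu_x)<\infty$, and let $E\subset\D_{n+1}$ be the support of $\mu_x$. The
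equilibrium measure $\mu_E$ of $E$ has energy at most $I(\mu_x)$. So the Green
function of $E$ with pole at infinity satisfies, for $w\in\D$,
$$
V_E(w)=\int\log|w-\xi|\,d\mu_E(\xi)+I(\mu_E)\le\log(n+2)+I(\mu_x).
$$
By Lemma \ref{spread}, $v_x\le-L+C_4$ on $E$. Also
$v_x(w)\le\log^+|w|+O(1)$. Hence $v_x\le-L+C_4+V_E$ on $\C$ (see \cite{Ra}),
and
$$
v_x\le-L+C_4+\log(n+2)+I(\mu_x)\qquad\text{on }\D .
$$
We integrate this inequality in $w$ and $x$, and use \eqref{L1} and
\eqref{mean}:
$$
-C_2\le-L+C_4+\log(n+2)+C_1+1+\frac1\Sigma .
$$
By the choice of $L$, this forces $\Sigma\le1$.

Now $N_k\ge cQ^{k(n-1)}$ by Lemma \ref{count}, while $s_k$ and $1/\theta_k$ are
constant multiples of $Q^k$. Since $\mathcal K$ was arbitrary, we obtain
\begin{equation}\label{sum}
\sum_{k\ge1}s_k^n\,\cp(G_{s_k})\le C .
\end{equation}
The function $s\mapsto\cp(G_s)$ is non increasing and is bounded by
$1/\log2$. As $s_{k+1}=Qs_k$, the theorem follows from \eqref{sum}.
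\end{proof}

\section{Subextension and weighted energy}

We start with two observations. The map $\Phi$ is a biholomorphism from
$\D_{2r}^m\times\D$ onto $\W_0$, and $\ell\circ\Phi(x,\zeta)=\zeta$. The
capacities $\CAP_\D$ and $\cp$ are comparable on the subsets of a fixed compact
subset of $\D$. So (F3) shows that for every compact $K\subset\W_0$ there is a
constant $C_K$ such that
\begin{equation}\label{cyl}
\CAP_{\W_0}\big(\ell^{-1}(E)\cap K\big)\le C_K\,\cp\big(E\cap\ell(K)\big)
\end{equation}
for all Borel sets $E\subset\D$.

Secondly, if $v\in\mL_\gamma$, then $v/\gamma$ differs by a constant from an
element of $\mL^0$. So Theorem A gives
\begin{equation}\label{fin}
\int_0^\infty s^{n-1}\cp\big(\{v^\flat<-s\}\cap\D\big)\,ds<\infty
\qquad\text{for all }v\in\bigcup_{\gamma>0}\mL_\gamma .
\end{equation}

\begin{proof}[Proof of Theorem B]
The implication (1)$\Rightarrow$(2) follows from Lemma \ref{local} and
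\eqref{cyl}. Next, (2)$\Rightarrow$(3) is \cite[Theorem 3.4]{Be}, and
(3)$\Rightarrow$(5) follows from (F1). Proposition \ref{suff} with $F=-u$
gives (2)$\Rightarrow$(4), and (4)$\Rightarrow$(5) is trivial.

It remains to prove (5)$\Rightarrow$(1). Let $K\subset\D$ be compact, and
choose an open set $D\Subset\W_0$ containing $H_K$. If $v$ is a global
subextension of $u$ from $D$, then $v^\flat\le\f$ on $K$. By \eqref{fin},
$$
\int_0^\infty s^{n-1}\cp(\{\f<-s\}\cap K)\,ds<\infty .
$$
Lemma \ref{local} now gives (1).
\end{proof}

\begin{proof}[Proof of Theorem C]
We define $h(-\infty)$ as a limit. If $h$ is bounded, the three statements are
true. So assume that $h(-\infty)=-\infty$. For $s\ge s_0:=|h(-1)|$ put
$$
T(s)=\max\{t\ge1:\ |h(-t)|\le s\}.
$$
Then $h(-t)<-s$ if and only if $t>T(s)$. Writing
$1/T(s)=\int_{T(s)}^\infty t^{-2}dt$ and using Fubini's theorem, we get
\begin{equation}\label{fub}
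\int_{s_0}^\infty\frac{s^{n-1}}{T(s)}\,ds
=\frac1n\int_1^\infty\frac{|h(-t)|^n-s_0^n}{t^2}\,dt .
\end{equation}

Assume (1), and let $u\in PSH^-(\W)$ and $D\Subset\W$. The
Chern--Levine--Nirenberg inequality gives a constant $M$ such that
$\CAP_\W(\{u<-t\}\cap D)\le M/t$ for all $t>0$. The function $F=-h\circ u$ is
lower semicontinuous on $D$, and $\CAP_\W(F>s)\le M/T(s)$ for $s\ge s_0$. By
\eqref{fub}, Proposition \ref{suff} applies and gives (2).

The implication (2)$\Rightarrow$(3) is the case $\W=\W_0$, $u=\log|\ell|$.

Assume (3), and let $v\in\mL_\gamma$ satisfy $v\le h(\log|\ell|)$ near $0$.
Theorem A holds for every sufficiently small $r$. So we may choose $r$ and
$\delta\in(0,1)$ such that the inequality is valid on $H_\zeta$ for all
$|\zeta|<\delta$. Then $v^\flat(\zeta)\le h(\log|\zeta|)$ on $\D_\delta$. For
large $s$ the set $\{v^\flat<-s\}$ thus contains the disc $\D_{e^{-T(s)}}$,
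whose capacity is
$$
\frac1{T(s)+\log2}\ge\frac1{2T(s)} .
$$
Now \eqref{fin} and \eqref{fub} give (1).
\end{proof}

\begin{cor}\label{rate}
Let $\kappa$ be a positive function on $[1,+\infty)$ such that $s\kappa(s)$ is
non increasing and $\int_1^\infty s^{n-1}\kappa(s)\,ds=\infty$. Then there is
$u\in PSH^-(\W_0)$ which has no global subextension from any neighbourhood of
$0$, although for every compact $K\subset\W_0$
$$
\CAP_{\W_0}(\{u<-s\}\cap K)=O(\kappa(s))\qquad\text{as }s\to+\infty .
$$
\end{cor}

\begin{proof}
Let $b(s)=1/(s\kappa(s))$ for $s\ge1$, and $b(s)=b(1)$ for $0\le s\le1$. This
function is non decreasing. So $T(s)=\int_0^{2s}b(\sigma)\,d\sigma$ is a convex
increasing bijection of $[0,+\infty)$, and
$$
1/\kappa(s)\le T(s)\le1/\kappa(2s)\qquad\text{for }s\ge1 .
$$
The function $h(-t)=-T^{-1}(t)$ is convex and increasing, so
$u=h(\log|\ell|)$ is psh. We have $\{u<-s\}=\{|\ell|<e^{-T(s)}\}$, and the
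capacity bound follows from \eqref{cyl}. On the other hand
$\int^\infty s^{n-1}T(s)^{-1}ds=\infty$. By \eqref{fub} and Theorem C, $u$ has
no global subextension from a neighbourhood of $0$.
\end{proof}

\section{Polynomial inequalities on the leaves}

\begin{proof}[Proof of Theorem D]
We may assume $P\ne0$, and we normalize it by
$\sup_{\C^n}|P(z)|(1+|z|^2)^{-d/2}=1$. Then $v=d^{-1}\log|P|$ belongs to
$\mL^0$, and $\|P\|_\B\le2^{d/2}$. Suppose that $\|P\|_{H_K}\le e^{-ds}$ for
some $s>0$. Then $K\subset\{v^\flat<-\sigma\}$ for all $\sigma<s$, and Theorem A
gives
\begin{equation}\label{one}
s^n\,\cp(K)\le C .
\end{equation}
As $\cp(K)\le1/\log2$, the factor $2^{d/2}$ can be absorbed in the constant.
This proves the first inequality.

Now let $|\zeta|\le1/2$, and suppose that $\|P\|_{H_\zeta}\le e^{-t}$ with
$t\ge2d$. There is a constant $C'>0$ such that $|P\circ\Phi|\le e^{C'd}$ on
$\ov\D_r^m\times\ov\D_2$. By Cauchy's inequality, the derivative of
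$P\circ\Phi$ in the last variable has the same bound on
$\ov\D_r^m\times\ov\D$. Let $K\subset\D$ be the closed disc with centre $\zeta$
and radius $\delta=e^{-t-C'd}$. Then
$$
\|P\|_{H_K}\le2e^{-t}\le e^{-t/2},\qquad
\cp(K)\ge\frac1{\log(4/\delta)}\ge\frac ct .
$$
By \eqref{one}, $(t/2d)^n\le Ct$, that is $t\le Cd^{n/(n-1)}$. This proves the
second inequality.

Finally we check optimality. The polynomials of degree at most $d$ form a space
of dimension $\binom{d+n}n$. Vanishing to order $N$ at a point of $\C^m$ imposes
$\binom{N-1+m}m$ linear conditions. So for all large $d$ there is $P\ne0$ of
degree at most $d$ such that $x\mapsto P(\Phi(x,\zeta))$ vanishes at $0$ to
order $N\ge cd^{n/(n-1)}$. By the Schwarz lemma on $\D_{2r}^m$,
$$
\|P\|_{H_\zeta}\le2^{-N}\|P\|_{\W_0}\le2^{-N}e^{Cd}\|P\|_\B .
$$
Hence the order $d^{n/(n-1)}$ cannot be lowered.
\end{proof}

\end{document}
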